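\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the stability and instability of the KdV solitary wave under the KP-I flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rousset and Tzvetkov proved that the KdV soliton of speed $0<c<4/\sqrt3$ is orbitally stable for the KP-I equation on $\R\times(\R/2\pi\Z)$. We give an elementary proof of this theorem. The analysis of a fourth order eigenvalue problem is replaced by a sum of two squares, which yields the critical speed directly. We also give a short proof of their companion result, valid for gKP-I as well: at supercritical speeds, some solution depending on $y$ converges to the solitary wave. This second proof needs no bifurcation theory and no bound on the linearized group.
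\end{abstract}
\maketitle

\section{Introduction}
We study real solutions of the KP-I equation
\begin{equation}\label{KPI}
\partial_t u+u\partial_x u+\partial_x^3 u-\partial_x^{-1}\partial_y^2u=0,\qquad (x,y)\in\R\times S^1,\quad S^1=\R/2\pi\Z,
\end{equation}
where $\partial_x^{-1}$ is the Fourier multiplier with symbol $(i\xi)^{-1}$. Solutions which do not depend on $y$ solve the KdV equation. Among them are the solitons
$$
S_c(t,x)=Q_c(x-ct),\qquad Q_c(x)=3c\cosh^{-2}(\sqrt c\,x/2),\qquad Q_c''=cQ_c-\tfrac12Q_c^2,
$$
whose orbital stability under the KdV flow goes back to Benjamin \cite{Be} and Bona \cite{Bo}.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and scalar product, on $\R$ or on $\R\times S^1$ according to the context. The space $Z^s$ is defined by the condition $(1+|\xi|^s+|k/\xi|^s)\hat u(\xi,k)\in L^2(\R\times\Z)$. On $Z^1$ we use the following equivalent norm, and we define the energy:
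$$
\|u\|_{Z^1}^2=\|u\|^2+\|\partial_xu\|^2+\|\partial_x^{-1}\partial_yu\|^2,\qquad
E(u)=\frac12\|\partial_xu\|^2+\frac12\|\partial_x^{-1}\partial_yu\|^2-\frac16\int u^3 .
$$
The flow was constructed by Ionescu and Kenig for $s=2$, and by Robert for $s=1$.

\begin{theorem}[\cite{IK,Ro}]\label{flow}
For $s=1,2$, equation \eqref{KPI} has a global flow on $Z^s$. Its trajectories belong to $C(\R;Z^s)$ and conserve $\|u\|$ and $E(u)$.
\end{theorem}

Under this flow, $S_c$ is unstable when $c>4/\sqrt3$, see \cite{Za,RT1}. Our main purpose is to reprove the stability theorem of Rousset and Tzvetkov \cite[Theorem 1.4]{RT}. We obtain it in the following form, which contains their $\varepsilon$--$\delta$ statement and its extension to $Z^1$ data in \cite{Ro}.

\begin{theorem}\label{stability}
Let $0<c<4/\sqrt3$. There are $\delta_0,C>0$ such that, for $u_0\in Z^2$ (or merely $u_0\in Z^1$) with $\|u_0-Q_c\|_{Z^1}\le\delta_0$, the solution of \eqref{KPI} with data $u_0$ satisfies
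$$
\sup_{t\in\R}\,\inf_{a\in\R}\|u(t,x-a,y)-S_c(t,x)\|_{Z^1}\le C\|u_0-Q_c\|_{Z^1}.
$$
\end{theorem}

The difficulty is to show that the Hessian of $E+\frac c2\|\cdot\|^2$ at $Q_c$ is positive on the nonzero transverse modes, up to the critical speed. In \cite[Lemma 2.3]{RT} this is reduced, by Weyl's theorem, to a fourth order eigenvalue problem. That problem is then solved by studying the behavior at infinity of the explicit solutions of Alexander, Pego and Sachs \cite{APS}, with a separate case for double characteristic roots. The zero mode is handled by quoting the stability theory of KdV. The later treatments known to us rest on the same analysis, namely \cite[Section 9]{Ro} and the work of Yamazaki \cite{Ya}, who also proves stability at $c=4/\sqrt3$.

Here the nonzero modes are settled by the identity \eqref{squares}, which is checked by integration by parts. The zero mode takes a few lines with Legendre polynomials. The nonlinear step uses one conserved functional, and needs neither the implicit function theorem nor a change of speed. Nothing about KdV or KP-I is quoted except Theorem~\ref{flow}.

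We have not found \eqref{squares} in the literature. The closest formula we know is the expansion of the second of its two squares, which appears in a different context in Hoppe, Laptev and \"Ostensson \cite[Example 1]{HLO}. The other devices are classical. The substitution $z=\tanh x$ is the usual one for $\cosh^{-2}$ potentials, the translation is chosen by minimization as in \cite{Be,Bo}, and a squared constraint is added to the Lyapunov functional as in \cite{MS}. The separation of the zero mode from the others follows \cite{RT}.

The second result of \cite{RT} concerns the gKP-I equation, written in the frame of the wave:
\begin{equation}\label{gKPI}
\partial_tu+Au+\partial_xF(u)=0,\qquad A=\partial_x^3-c\partial_x-\partial_x^{-1}\partial_y^2,\qquad F(u)=\frac{u^{p+1}}{p+1}.
\end{equation}
It has the stationary solution
$R_{c,p}(x)=\big(\frac{(p+1)(p+2)}2c\big)^{1/p}\cosh^{-2/p}(p\sqrt c\,x/2)$.

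\begin{theorem}[{\cite[Theorem 1.5]{RT}}]\label{instability}
For $p=1,2,3$ there is $c_p^\star>0$, with $c_1^\star=4/\sqrt3$, having the following property. For all $c>c_p^\star$ and $s\ge0$, equation \eqref{gKPI} has a solution $u\in C([0,\infty);H^s\cap Z^1)$ such that $\partial_yu(0)\ne0$ and $\|u(t)-R_{c,p}\|_{H^s\cap Z^1}\to0$ exponentially as $t\to\infty$.
\end{theorem}

We reprove this too, with the same threshold $c_p^\star$. In \cite{RT} the relevant eigenvalue is produced by bifurcation \cite{RT3} and then continued in the wave number. We get it from the intermediate value theorem. Like \cite{RT}, we then correct an approximate solution of high order, in the manner of Grenier \cite{Gr}. However, we find its terms by solving stationary equations, as Duyckaerts and Merle do in \cite{DM}, so that the semigroup estimates of \cite{RT1,RT2} are not needed. The correction is obtained by solving backwards in time and using compactness, as in Martel \cite{Ma}. For a general theory of stable manifolds of quasilinear equations, which we do not use, see \cite{SZ}.

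Section 2 contains the whole proof of Theorem~\ref{stability}. Section 3 is devoted to Theorem~\ref{instability}.

\section{Proof of the stability theorem}
For $f\in H^1(\R)$, let
$$
b_c(f)=\int_\R (f')^2+(c-Q_c)f^2 .
$$
With $\kappa=\sqrt c/2$ we have $Q_c=\kappa^2Q_4(\kappa\,\cdot)$ and $b_c(f(\kappa\,\cdot))=\kappa\, b_4(f)$. It therefore suffices to prove the first two lemmas for $c=4$. We write
$$
T=\tanh x,\qquad P=T'=1-T^2,\qquad\text{so that}\qquad Q_4=12P,\quad P''=4P-6P^2 .
$$

\begin{lem}\label{transverse}
For all $g\in H^2(\R)$ we have $b_c(g')\ge-\frac{3c^2}{16}\|g\|^2$. Equality holds for some $g\neq0$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{squares}
b_4(g')+3\|g\|^2=\frac13\big\|g''+(6P-1)g\big\|^2+\frac23\big\|g''+3Tg'+2g\big\|^2 .
\end{equation}
If $\alpha,\beta$ are smooth and bounded together with their derivatives, integration by parts gives
$$
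\|g''+\alpha g'+\beta g\|^2=\int (g'')^2+(\alpha^2-\alpha'-2\beta)(g')^2+\big(\beta^2+\beta''-(\alpha\beta)'\big)g^2 .
$$
In particular,
\begin{align*}
\|g''+(6P-1)g\|^2&=\int (g'')^2+(2-12P)(g')^2+(1+12P)g^2,\\
\|g''+3Tg'+2g\|^2&=\int (g'')^2+(5-12P)(g')^2+(4-6P)g^2 .
\end{align*}
One third of the first line plus two thirds of the second is \eqref{squares}. Both squares vanish for $g=\sinh x/\cosh^2x$.
\end{proof}

\begin{rem}
The identity has a simple origin, which the proof does not use. The equation for $Q_c$ gives $-\partial_x(-\partial_x^2+c-Q_c)\partial_x=\mathcal H(\mathcal H+c)$, where $\mathcal H=-\partial_x^2-\frac12Q_c$. The spectrum of $\mathcal H$ is $\{-c,-c/4\}\cup[0,\infty)$, and the minimum of $\lambda(\lambda+c)$ on this set is $-3c^2/16$.
\end{rem}

Next comes the classical estimate for the zero mode.

\begin{lem}\label{zero}
There is $K=K(c)>0$ such that $b_c(f)+K(f,Q_c)^2\ge\frac{2c}7\|f\|^2$ for all $f\in H^1(\R)$ with $(f,Q_c')=0$.
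\end{lem}

\begin{proof}
Let $(e_n)_{n\geq 0}$ be the orthonormal basis of Legendre polynomials in $L^2(-1,1)$, so that $-((1-z^2)e_n')'=n(n+1)e_n$. For $f\in C_c^\infty(\R)$, write $f(x)=\phi(z)$ with $z=\tanh x$. Since $dz=P\,dx$, the Legendre coefficients of $\phi$ are $a_n=(f,Pe_n(T))$, and
$$
b_4(f)-4\|f\|^2=\int_{-1}^1\big[(1-z^2)(\phi')^2-12\phi^2\big]dz=\sum_{n\ge0}\big(n(n+1)-12\big)a_n^2 .
$$
Hence $b_4(f)\ge4\|f\|^2-12a_0^2-10a_1^2-6a_2^2$, and by density this holds on $H^1(\R)$. Now $a_0$ is a constant multiple of $(f,Q_4)$, and $a_1$ is a constant multiple of $(f,Q_4')$. By Cauchy--Schwarz,
$$
a_2^2\le\|f\|^2\int_{-1}^1\frac58(3z^2-1)^2(1-z^2)\,dz=\frac{10}{21}\|f\|^2 .
$$
The lemma follows, because $4-\frac{60}{21}=\frac87$.
\end{proof}

We now work on $\R\times S^1$, with $0<c<4/\sqrt3$ fixed. Implicit constants may depend on $c$. For $w\in Z^1$, set
$$
N(w)=\int_{S^1}b_c(w(\cdot,y))\,dy+\|\partial_x^{-1}\partial_yw\|^2+K(w,Q_c)^2 .
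$$

\begin{lem}\label{coercive}
If $w\in Z^1$ and $(w,Q_c')=0$, then $\|w\|_{Z^1}^2\lesssim N(w)$.
\end{lem}

\begin{proof}
Write $w=f(x)+\partial_xg$, where $f$ is the mean of $w$ in $y$ and $g$ has mean zero in $y$. Then $\partial_yg=\partial_x^{-1}\partial_yw$ and $\|g\|\le\|\partial_yg\|$. In particular $g(\cdot,y)\in H^2(\R)$ for almost every $y$. The cross terms between $f$ and $g$ in $N(w)$ vanish after integration in $y$, and $(f,Q_c')=0$. Lemmas~\ref{transverse} and~\ref{zero} thus give
$$
N(w)\ge\frac{2c}7\|f\|^2+\Big(1-\frac{3c^2}{16}\Big)\|\partial_yg\|^2 ,
$$
and both coefficients are positive. Consequently
$$
\|w\|^2=\|f\|^2-(g,\partial_x^2g)\le\|f\|^2+\|\partial_yg\|\,\|\partial_xw\|\lesssim N(w)+N(w)^{1/2}\|w\|_{Z^1}.
$$
Since $Q_c\le3c$, we also have $\|w\|_{Z^1}^2\le N(w)+(1+2c)\|w\|^2$. Young's inequality ends the proof.
\end{proof}

To control the cubic term we need the known embedding $Z^1\subset L^4$, which can be seen as follows. Let $\omega=1+\xi^2+k^2/\xi^2$. Comparison of the sum with an integral gives
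$$
\sum_{k\in\Z}\omega^{-2}\le(1+\xi^2)^{-2}+\frac\pi2|\xi|(1+\xi^2)^{-3/2}\in L^1(\R_\xi).
$$
By the Hausdorff--Young and H\"older inequalities, $\|w\|_{L^4}\lesssim\|\omega^{-1/2}\|_{L^4}\|\omega^{1/2}\hat w\|_{L^2}\lesssim\|w\|_{Z^1}$. Hence
\begin{equation}\label{cubic}
\int|w|^3\le\|w\|\,\|w\|_{L^4}^2\lesssim\|w\|\,\|w\|_{Z^1}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{stability}]
The functional
$$
\Lambda(u)=2E(u)-2E(Q_c)+c\big(\|u\|^2-\|Q_c\|^2\big)+\frac K4\big(\|u\|^2-\|Q_c\|^2\big)^2
$$
is conserved and invariant under translations. In its expansion at $Q_c$, the linear term vanishes by the equation for $Q_c$. What remains is
$$
\Lambda(Q_c+w)=N(w)-\frac13\int w^3+K(w,Q_c)\|w\|^2+\frac K4\|w\|^4 .
$$
By \eqref{cubic}, the last three terms are $O(\|w\|\,\|w\|_{Z^1}^2)$ for $\|w\|\le1$. Thus $\Lambda(u_0)\lesssim\delta^2$ if $\delta=\|u_0-Q_c\|_{Z^1}\le1$. Moreover, by Lemma~\ref{coercive}, there is $r\in(0,\|Q_c\|)$ such that
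\begin{equation}\label{lyapunov}
\|w\|_{Z^1}^2\lesssim\Lambda(Q_c+w)\qquad\text{whenever }(w,Q_c')=0\text{ and }\|w\|\le r .
\end{equation}

Consider the continuous function $d(t)=\inf_a\|u(t)-Q_c(\cdot-a)\|$, and suppose that $d(t)\le r$ at some time $t$. As $|a|\to\infty$, the norm in this definition tends to $(\|u(t)\|^2+\|Q_c\|^2)^{1/2}>r$, so the infimum is attained at some $a$. Put $w=u(t,\cdot+a,\cdot)-Q_c$. Then $\|w\|=d(t)$, and the vanishing of the derivative in $a$ means that $(w,Q_c')=0$. Since $\Lambda(Q_c+w)=\Lambda(u_0)$, we deduce from \eqref{lyapunov} that
\begin{equation}\label{final}
d(t)\le\|w\|_{Z^1}\le C\delta ,
\end{equation}
where $C\ge1$ depends only on $c$. If $C\delta<r$, then $d(0)<r$ and $d$ never takes the value $r$. Therefore $d(t)<r$ for all $t\in\R$, and \eqref{final} holds at all times. This is the desired estimate.
\end{proof}

\section{Proof of the instability theorem}
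Write $R=R_{c,p}$ and $\rho=\partial_cR$, and define on the line
$$
L=-\partial_x^2+c-R^p,\qquad M=-\partial_xL\partial_x .
$$
Differentiating $R''=cR-F(R)$ gives $LR'=0$ and $L\rho=-R$. Since $\|R\|^2$ is proportional to $c^{2/p-1/2}$ and $p<4$, we have $(L\rho,\rho)=-\frac12\partial_c\|R\|^2<0$.

We first define the threshold, following \cite[Section 3.1]{RT3}. As $R'$ has exactly one zero, Sturm's oscillation theorem shows that $L$ has exactly one negative eigenvalue, and that it is simple. So the form of $L$ is not negative definite on any plane. Now $(Mg,g)=(Lg',g')$, the derivatives of $H^4$ functions are dense in $H^1$, and the essential spectrum of $M$ is $[0,\infty)$ by Weyl's theorem. Hence $M$ also has exactly one negative eigenvalue $-\mu$, which is simple. Let $\chi$ be a corresponding eigenfunction with $\|\chi\|=1$. By scaling, $\mu$ is proportional to $c^2$, and we define $c_p^\star$ by
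$$
\mu=(c/c_p^\star)^2 .
$$
Lemma~\ref{transverse} gives $c_1^\star=4/\sqrt3$. From now on we assume $c>c_p^\star$, that is, $\mu>1$.

The linearization of \eqref{gKPI} at $R$ is $\partial_t+\mathcal A$, where $\mathcal A=-\partial_xL-\partial_x^{-1}\partial_y^2$. Let $Y$ be the algebra of finite sums $\sum_{k\ge0}f_k(x)\cos ky$ with real $f_k\in H^\infty(\R)$.

\begin{lem}\label{linear}
There are $\sigma>0$ and $\varphi_1\in Y\cap Z^1$ such that $\mathcal A\varphi_1=\sigma\varphi_1$, $\partial_y\varphi_1\ne0$, and $\mathcal A-\lambda$ maps $Y\cap Z^1$ onto $Y$ for every $\lambda>\sigma$.
\end{lem}

\begin{proof}
We argue mode by mode. Elliptic regularity for the ordinary differential equations below shows that their solutions lie in $H^\infty$ whenever the right-hand sides do.

\emph{The modes $k\ge1$.} For $\lambda\ge0$,
$$
(\mathcal A-\lambda)(g'\cos ky)=(Dg)\cos ky,\qquad D=M+k^2-\lambda\partial_x .
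$$
Let $D^+g=Dg+\mu(g,\chi)\chi$. Then $(D^+g,g)\ge k^2\|g\|^2$. Together with $(Mg,g)\ge\frac12\|g''\|^2-C\|g\|^2$, this yields $(D^+g,g)\gtrsim\|g\|_{H^2}^2$ uniformly in $\lambda$. By the Lax--Milgram lemma, $D^+:H^2\to H^{-2}$ has a uniformly bounded inverse. Set
$$
V=(D^+)^{-1}\chi,\qquad h_k(\lambda)=\mu(V,\chi),\qquad\text{so that}\qquad DV=(1-h_k(\lambda))\chi .
$$
If $h_k(\lambda)=1$, then $V$ is a nonzero element of the kernel of $D$. Otherwise $\chi$ lies in the range of $D$, and so $D$ is onto because $D^+$ is.

The functions $h_k$ are continuous, $h_k\le\mu/k^2$, and $h_1(0)=\mu>1$. Moreover $h_k(\lambda)\to0$ as $\lambda\to\infty$. Indeed, $V$ stays bounded in $H^2$, so $\lambda V'$ stays bounded in $H^{-2}$. Every weak limit of $V$ thus has zero derivative, and vanishes. It follows that the set of pairs $(k,\lambda)$ with $h_k(\lambda)=1$ is compact. By the intermediate value theorem, it contains a pair with $\lambda>0$. We choose $(k,\sigma)$ in this set with $\sigma$ maximal, and take $\varphi_1=V'\cos ky$. For $\lambda>\sigma$, the operator $D$ is then onto for every $k\geq 1$.

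\emph{The mode $k=0$.} For $\lambda>0$, the operator $\partial_xL+\lambda:H^3\to L^2$ is a compact perturbation of the invertible operator $-\partial_x^3+c\partial_x+\lambda$. It is therefore enough to show that it is injective. This is known \cite{PW}, and here is a proof. Suppose that $(Lf)'+\lambda f=0$. Taking the scalar product with $Lf$ and with $R$, we get $(Lf,f)=0$ and $(f,R)=0$. The form of $L$ is nonnegative on $R^\perp$: for $g\perp R$ we have $(L\rho,g)=0$, so $(Lg,g)<0$ would make it negative definite on the plane spanned by $\rho$ and $g$. Thus $f$ minimizes this form on $R^\perp$, and $Lf=\alpha R$ for some $\alpha\in\R$. Then $\lambda f=-\alpha R'$, which gives $Lf=0$ and finally $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{instability}]
Fix an integer $\ell\ge\max(4,s+1)$.

\emph{The approximate solution.} For an integer $m\ge1$ to be chosen, let
$u_{ap}=R+\sum_{j=1}^me^{-j\sigma t}\varphi_j$, with $\varphi_j\in Y\cap Z^1$. As $F$ is a polynomial,
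$$
F(u_{ap})=F(R)+\sum_{j=1}^me^{-j\sigma t}(R^p\varphi_j+G_j)+\theta(t).
$$
Here $G_1=0$, each $G_j\in Y$ is determined by $R,\varphi_1,\dots,\varphi_{j-1}$, and
$$
\|\theta(t)\|_{H^{\ell+1}}\le\epsilon(t):=C_me^{-(m+1)\sigma t},\qquad t\ge0 .
$$
By Lemma~\ref{linear}, we can choose $\varphi_2,\dots,\varphi_m$ successively so that $(\mathcal A-j\sigma)\varphi_j=-\partial_xG_j$. Then $u=u_{ap}+v$ solves \eqref{gKPI} if and only if
\begin{equation}\label{eqv}
\partial_tv+Av+\partial_x\Phi(t,v)=0,\qquad\Phi(t,v)=F(u_{ap}+v)-F(u_{ap})+\theta .
\end{equation}

\emph{The energy estimate.} We have
$$
\partial_x\Phi=(u_{ap}+v)^p\partial_xv+\big((u_{ap}+v)^p-u_{ap}^p\big)\partial_xu_{ap}+\partial_x\theta .
$$
The space $H^\ell(\R\times S^1)$ is an algebra. The Leibniz rule, the Sobolev embedding and one integration by parts give the usual bound $|(a\partial_xv,v)_{H^\ell}|\lesssim\|a\|_{H^\ell}\|v\|_{H^\ell}^2$ for $v\in H^\infty$. Hence, if $\|v\|_{H^\ell}\le1$ and $\|u_{ap}-R\|_{H^{\ell+1}}\le1$, then
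\begin{equation}\label{energy}
|(\partial_x\Phi(t,v),v)_{H^\ell}|\le\Gamma\|v\|_{H^\ell}^2+\epsilon(t)\|v\|_{H^\ell},
\end{equation}
where $\Gamma$ depends on $c,p,\ell$ but not on $m$. We fix $m$ with $(m+1)\sigma\ge\Gamma+1$. We then fix $t_0\geq 0$ such that $\|u_{ap}(t)-R\|_{H^{\ell+1}}\le1$ and $\epsilon(t)\le\frac12$ for $t\ge t_0$.

\emph{The exact solution.} For integers $n>t_0$, let $J_n$ be the Fourier projector on $\{1/n\le|\xi|\le n,\ |k|\le n\}$. We solve backwards in time
$$
\partial_tv_n+Av_n+J_n\partial_x\Phi(t,v_n)=0,\qquad v_n(n)=0,
$$
which is an ordinary differential equation in $J_nL^2$. Since $A$ is skew-adjoint, \eqref{energy} and Gronwall's lemma give
$$
\|v_n(t)\|_{H^\ell}\le\int_t^ne^{\Gamma(\tau-t)}\epsilon(\tau)\,d\tau\le\epsilon(t)\le\frac12
$$
as long as $t\geq t_0$ and $\|v_n\|_{H^\ell}\le1$ on $[t,n]$. So $v_n$ exists and obeys this bound on all of $[t_0,n]$, where
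\begin{equation}\label{duhamel}
e^{tA}v_n(t)=J_n\partial_x\int_t^ne^{\tau A}\Phi(\tau,v_n(\tau))\,d\tau .
\end{equation}
Extend $v_n$ by zero for $t>n$. The functions $e^{tA}v_n(t)$ are uniformly bounded in $H^\ell$ and uniformly Lipschitz with values in $L^2$. By the Arzel\`a--Ascoli theorem for the weak topology, a subsequence satisfies $v_n(t)\rightharpoonup v(t)$ in $H^\ell$ for every $t\ge t_0$. By Rellich's theorem, this convergence is locally uniform in $(x,y)$. Therefore $\Phi(t,v_n(t))\rightharpoonup\Phi(t,v(t))$ in $H^\ell$, with norms $O(\epsilon(t))$. Testing \eqref{duhamel} against a fixed smooth function and using dominated convergence, we obtain
$$
v(t)=\partial_x\int_t^\infty e^{(\tau-t)A}\Phi(\tau,v(\tau))\,d\tau .
$$
In particular $v$ solves \eqref{eqv}. The integral is continuous in $t$ with values in $H^\ell$, and its norm is $O(\epsilon(t))$. Since $\partial_x$ is bounded from $H^\ell$ to $H^{\ell-1}\cap Z^1$, the solution $u=u_{ap}+v$ is continuous on $[t_0,\infty)$ with values in the latter space, and there
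$$
u(t)=R+e^{-\sigma t}\varphi_1+O(e^{-2\sigma t}).
$$
As $\partial_y\varphi_1\ne0$, we have $\partial_yu(t_1)\ne0$ for large $t_1$. The solution $u(t_1+\cdot)$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} J. C. Alexander, R. L. Pego, R. L. Sachs, \emph{On the transverse instability of solitary waves in the Kadomtsev--Petviashvili equation}, Phys. Lett. A 226 (1997), 187--192.
\bibitem{Be} T. B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London A 328 (1972), 153--183.
\bibitem{Bo} J. L. Bona, \emph{On the stability theory of solitary waves}, Proc. Roy. Soc. London A 344 (1975), 363--374.
\bibitem{DM} T. Duyckaerts, F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009), 1787--1840.
\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.
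\bibitem{HLO} J. Hoppe, A. Laptev, J. \"Ostensson, \emph{Follytons and the removal of eigenvalues for fourth order differential operators}, arXiv:math-ph/0311011.
\bibitem{IK} A. D. Ionescu, C. E. Kenig, \emph{Local and global well-posedness of periodic KP-I equations}, Ann. of Math. Stud. 163 (2007), 181--211.
\bibitem{MS} J. H. Maddocks, R. L. Sachs, \emph{On the stability of KdV multi-solitons}, Comm. Pure Appl. Math. 46 (1993), 867--901.
\bibitem{Ma} Y. Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. 127 (2005), 1103--1140.
\bibitem{PW} R. L. Pego, M. I. Weinstein, \emph{Eigenvalues, and instabilities of solitary waves}, Phil. Trans. Roy. Soc. London A 340 (1992), 47--94.
\bibitem{Ro} T. Robert, \emph{Global well-posedness of partially periodic KP-I equation in the energy space and application}, arXiv:1706.06903.
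\bibitem{RT1} F. Rousset, N. Tzvetkov, \emph{Transverse nonlinear instability for two-dimensional dispersive models}, arXiv:math/0612494.
\bibitem{RT2} F. Rousset, N. Tzvetkov, \emph{Transverse nonlinear instability of solitary waves for some Hamiltonian PDE's}, arXiv:0804.1308.
\bibitem{RT3} F. Rousset, N. Tzvetkov, \emph{A simple criterion of transverse linear instability for solitary waves}, arXiv:0910.3789.
\bibitem{RT} F. Rousset, N. Tzvetkov, \emph{Stability and instability of the KdV solitary wave under the KP-I flow}, arXiv:1104.2555.
\bibitem{SZ} J. Shatah, C. Zeng, \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}, arXiv:2602.17844.
\bibitem{Ya} Y. Yamazaki, \emph{Stability of the line soliton of the Kadomtsev--Petviashvili-I equation with the critical traveling speed}, arXiv:1710.10115.
\bibitem{Za} V. E. Zakharov, \emph{Instability and nonlinear oscillations of solitons}, JETP Lett. 22 (1975), 172--173.
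\end{thebibliography}
\end{document}
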